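\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\xd}{\,\mathrm d}

\begin{document}

\title[A quasi-linear Schrödinger equation for nucleons]{A quasi-linear Schrödinger equation for nucleons: a short proof of existence, uniqueness and non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahhi, Lampart and Rota Nodari on the positive solutions of a quasi-linear Schrödinger equation from nuclear physics, for every dimension $d\ge2$ and every exponent. Uniqueness is obtained by comparing two solutions at the points where $-ru'/u$ takes the same value. Besides textbook facts, the only result we quote is the symmetry theorem of Gidas, Ni and Nirenberg.
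\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $d\ge2$ and $\alpha>0$, consider the quasi-linear Schrödinger equation
\[
i\partial_t\Phi=\mathcal N(\Phi):=-\nabla\cdot\left(\frac{\nabla\Phi}{1-|\Phi|^{2\alpha}}\right)+\alpha|\Phi|^{2\alpha-2}\frac{|\nabla\Phi|^2}{(1-|\Phi|^{2\alpha})^2}\Phi-|\Phi|^{2\alpha}\Phi
\]
on $\R^d$. It models a nucleon in a non-relativistic limit of relativistic mean-field theory \cite{ER,KR}. A solitary wave $\Phi=e^{i\omega t}\varphi(x)$ corresponds to a solution of
\begin{equation}\label{QLS}\tag{QLS}
\mathcal N(\varphi)+\omega\varphi=0 .
\end{equation}
For $\varphi\in H^1(\R^d)$ with $0\le\varphi<1$, we understand \eqref{QLS} in the sense of distributions. The term containing $|\nabla\varphi|^2$ is set to zero on $\{\varphi=0\}$, and its local integrability is part of the definition.

Positive radial solutions were constructed by Esteban and Rota Nodari \cite{ER} for $\alpha=1$ and $d=3$. Lewin and Rota Nodari \cite{LR15} showed that, for $\alpha=1$, they are unique and non-degenerate in all dimensions, and Klein and Rota Nodari \cite{KR} treated other exponents on the line. The general case is the main theorem of Bahhi, Lampart and Rota Nodari \cite[Theorem 1.1]{BLR}. Our purpose is to give a simpler proof of it. We do not discuss the limits $\omega\to0$ and $\omega\to\frac1{\alpha+1}$, which are also studied in \cite{BLR}.

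\begin{thrm}[Existence, uniqueness and non-degeneracy \cite{BLR}]\label{main}
Let $d\ge2$, $\alpha>0$ and $\omega^*=\frac1{\alpha+1}$.
\begin{itemize}
\item If $\omega\ge\omega^*$, the only solution $\varphi\in H^1(\R^d)$ of \eqref{QLS} with $0\le\varphi<1$ is $\varphi=0$.
\item If $0<\omega<\omega^*$, the non-zero solutions in this class are exactly the translates of one function $\varphi_\omega$, which has the following properties.
\begin{itemize}
\item It is radial and decreasing, it tends to $0$ at infinity, and $0<\varphi_\omega<1$.
\item The linearization $\mathcal L$ of \eqref{QLS} at $\varphi_\omega$ has kernel $\operatorname{span}\{\partial_{x_1}\varphi_\omega,\dots,\partial_{x_d}\varphi_\omega,i\varphi_\omega\}$.
\item The map $\omega\mapsto\varphi_\omega$ belongs to $C^1((0,\omega^*),H^2_{\rm rad}(\R^d))$.
\end{itemize}
\end{itemize}
\end{thrm}

In \cite{BLR}, a change of variable turns \eqref{QLS} into an equation $-\Delta u=f(u)$. Existence is then quoted from the variational results \cite{BL,BGK}, and uniqueness and non-degeneracy from \cite[Theorem 1]{LR20}. The latter theorem carries most of the difficulty. It is proved by the shooting method of Kwong \cite{Kw} and McLeod \cite{Mc}, which is still the usual route (see for instance \cite{Ta} and \cite[Appendix A]{FH}). One classifies all radial trajectories, counts the zeros of their derivative with respect to $u(0)$, proves that this derivative diverges, and deduces the behavior of the trajectories close to a decaying one.

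We keep the change of variable, but our uniqueness proof has none of these steps. For a positive decaying solution, $\theta=-ru'/u$ increases from $0$ to $\infty$ and can serve as the independent variable. When two solutions are compared at equal values of $\theta$, a first-contact argument shows that the one which starts higher stays higher. On the other hand, a gradient bound forces any two solutions to intersect. The monotonicity of $\theta$ also gives non-degeneracy in a few lines, and the gradient bound transfers the $C^1$ dependence from $u$ to $\varphi$ for every $\alpha>0$. Existence follows from one energy estimate, the same in all dimensions.

Several ingredients are known. The change of variable comes from \cite{LR15,BLR}, where the monotonicity of $tf'/f$ is also proved. The monotonicity of $\theta$ and the test function $ru'+\lambda u$ are classical tools for the linearized equation \cite{Kw,KZ,Mc,OS}, and the two Pohozaev-type functions in Lemma \ref{lem:theta} appear in \cite[Section 2]{Ta}. The gradient bound has the form of Modica's estimate \cite{Mo}. The existence proof is a version of the overshoot argument of \cite{Co,BLP}, applied to this model in \cite{ER}. Two solutions have been compared directly before, at equal heights in \cite{PS,ST} and at equal radii in \cite{SW}, and a phase-space proof of uniqueness is given in \cite{CJ}. To our knowledge, the comparison at equal values of $\theta$ in Proposition \ref{prop:unique} is new.

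Sections \ref{sec:change}--\ref{sec:sol} introduce the semi-linear problem and the properties of its solutions. We solve that problem in Section \ref{sec:semi} and return to \eqref{QLS} in Section \ref{sec:proof}.

\section{Existence, uniqueness and non-degeneracy of the positive solution}

\subsection{The change of variable}\label{sec:change}

Let $\Lambda:[0,t^*]\to[0,1]$ be the inverse of $\xi\mapsto\int_0^\xi(1-\sigma^{2\alpha})^{-1/2}\xd\sigma$, where $t^*<\infty$ is the value of this integral at $\xi=1$. Put $\Lambda(t)=t$ for $t<0$ and define
\[
s=\Lambda_+^{2\alpha},\qquad h=\Lambda\Lambda',\qquad f=f_\omega=(s-\omega)h .
\]
On $(0,t^*)$ these functions are smooth and
\begin{equation}\label{eq:basic}
\Lambda'=\sqrt{1-s},\qquad \Lambda''=-\alpha s/\Lambda,\qquad h'=1-s/\omega^*,\qquad hs'=2\alpha s(1-s).
\end{equation}
Thus $h'$ and $f'$ are polynomials in $s$, and they are bounded and Hölder continuous on $(-\infty,t^*]$. Moreover $f(0)=f(t^*)=0$, $f'(0)=-\omega$, and
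\[
F(t):=\int_0^tf=\tfrac12\Lambda(t)^2\big(\omega^*s(t)-\omega\big).
\]
For a $C^2$ function $u$ with values in $(0,t^*)$, the chain rule gives
\begin{equation}\label{eq:conj}
\mathcal N(\Lambda(u))+\omega\Lambda(u)=\frac{-\Delta u-f(u)}{\Lambda'(u)} .
\end{equation}
We are therefore led, for $\omega>0$, to the semi-linear problem
\begin{equation}\label{SLS}\tag{SLS}
-\Delta u=f(u)\ \text{ in }\mathcal D'(\R^d),\qquad u\in L^2(\R^d)\setminus\{0\},\qquad 0\le u\le t^* .
\end{equation}

\begin{lem}\label{lem:weak}
If $\varphi\in H^1(\R^d)\setminus\{0\}$ solves \eqref{QLS} and $0\le\varphi<1$, then $u=\Lambda^{-1}(\varphi)$ solves \eqref{SLS}.
\end{lem}

\begin{proof}
Since $\Lambda$ is concave, $u\le t^*\varphi\in L^2$. Let $m(\xi)=\sqrt{1-\xi^{2\alpha}}$. By assumption $B=\alpha\varphi^{2\alpha-1}|\nabla\varphi|^2/m(\varphi)^4$ is in $L^1_{\rm loc}$, and hence $\nabla\varphi/m(\varphi)^2\in L^2_{\rm loc}$. By mollification, \eqref{QLS} may then be tested against any compactly supported function in $H^1\cap L^\infty$. Take $\eta\,m(\varphi_\varepsilon)$, where $\eta\in C_c^\infty$ and $\varphi_\varepsilon=\min\{\max\{\varphi,\varepsilon\},1-\varepsilon\}$. The terms in $|\nabla\varphi|^2$ cancel on $\{\varepsilon<\varphi<1-\varepsilon\}$, which leaves
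\[
\int\frac{m(\varphi_\varepsilon)}{m(\varphi)^2}\nabla\varphi\cdot\nabla\eta+\int_{\{\varphi\notin(\varepsilon,1-\varepsilon)\}}B\,m(\varphi_\varepsilon)\eta=\int(\varphi^{2\alpha}-\omega)\varphi\,m(\varphi_\varepsilon)\eta .
\]
As $\varepsilon\to0$, dominated convergence gives $\nabla u=\lim\nabla\Lambda^{-1}(\varphi_\varepsilon)=\nabla\varphi/m(\varphi)$ and then $\int\nabla u\cdot\nabla\eta=\int f(u)\eta$.
\end{proof}

\subsection{Properties of the non-linearity}

For $0<\omega<\omega^*$, define $t_0\in(0,t^*)$ by $s(t_0)=\omega$, and set
\[
g(t)=\frac{f(t)}t,\qquad K(t)=\frac{tg'(t)}{g(t)}=\frac{tf'(t)}{f(t)}-1 .
\]
Then $g<0$ on $(0,t_0)$ and $g>0$ on $(t_0,t^*)$, while $F<0$ on $(0,t_0]$ and $F(t^*)>0$.

\begin{prop}\label{prop:f}
We have $g'>0$ on $(0,t_0]$. The function $K$ is strictly decreasing on $(t_0,t^*)$ and tends to $+\infty$ at $t_0$.
\end{prop}

\begin{proof}
By \eqref{eq:basic}, $h$ is concave, so $h/t$ is positive and non-increasing on $(0,t^*)$. Hence $g'=(s-\omega)(h/t)'+s'h/t>0$ on $(0,t_0]$. Next,
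\[
K+1=\frac{t\Lambda'}{\Lambda}\left(1+\frac{2\alpha s}{s-\omega}\right)-\frac t\Lambda\,\frac{\alpha s}{\sqrt{1-s}},
\]
and the definition of $\Lambda$ gives
\[
\frac t\Lambda=\int_0^1\frac{\mathrm d\sigma}{\sqrt{1-s\sigma^{2\alpha}}},\qquad \frac{t\Lambda'}\Lambda=\int_0^1\sqrt{\frac{1-s}{1-s\sigma^{2\alpha}}}\xd\sigma .
\]
For $\omega<s<1$, the first product in $K+1$ therefore has positive factors that decrease with $s$, and the second has positive factors that increase with $s$. The limit at $t_0$ is read off the same formula.
\end{proof}

\subsection{Properties of the solutions}\label{sec:sol}

We use the symmetry theorem of Gidas, Ni and Nirenberg \cite[Theorem 2]{GNN} (see also \cite{LN}) in the following form. \emph{Let $u\in C^2(\R^d)$, $d\ge2$, be a positive solution of $-\Delta u=f(u)$ tending to $0$ at infinity, where $f\in C^{1,\gamma}([0,\max u])$ for some $\gamma>0$, $f(0)=0$ and $f'(0)<0$. Then $u$ is radial about some point, and $u'(r)<0$ for $r>0$.}

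Let us call \emph{profile} a function $u\in C^2([0,\infty))$ with values in $(0,t^*)$ such that
\begin{equation}\label{ODE}
u''+\frac{d-1}ru'+f(u)=0,\qquad u'(0)=0,
\end{equation}
$u'<0$ on $(0,\infty)$, and $u(\infty)=0$. We identify it with the smooth function $u(|x|)$ on $\R^d$. Along any solution of \eqref{ODE},
\begin{equation}\label{eq:H}
H=\tfrac12u'^2+F(u)\qquad\text{satisfies}\qquad H'=-\frac{d-1}ru'^2 .
\end{equation}

\begin{lem}\label{lem:sol}
Every solution of \eqref{SLS} is a translate of a profile. If $u$ is a profile, then:
\begin{enumerate}
\item\label{i:decay} $-u'/u\to\sqrt\omega$ at infinity, so that $u$ and $u'$ decay exponentially;
\item\label{i:omega} $\omega<\omega^*$ and $u(0)>t_0$;
\item\label{i:grad} the function $z=-u'/h(u)$ satisfies $0\le z\le\sqrt{\omega^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ solves \eqref{SLS}, then $u$ and $f(u)$ are in $L^2\cap L^\infty$, so $u\in W^{2,q}$ for $2\le q<\infty$. Hence $u$ tends to $0$ at infinity, and it is $C^2$ by Schauder theory. The strong maximum principle, applied to $u$ and to $t^*-u$, gives $0<u<t^*$. The symmetry theorem now applies.

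(1) As in \cite{PS}, use the equation $y'=y^2-\frac{d-1}ry+f(u)/u$ for $y=-u'/u>0$, in which $f(u)/u\to-\omega$. Given $\varepsilon>0$, there is $c>0$ such that, for large $r$, we have $y'\ge cy^2$ if $y\ge\sqrt\omega+\varepsilon$, and $y'\le-c$ if $y\le\sqrt\omega-\varepsilon$. In the first case $y$ would blow up at a finite radius, and in the second it would reach $0$. So neither occurs.

(2) By \eqref{eq:H}, $F(u(0))=H(0)>H(\infty)=0$. This means that $\omega<\omega^*s(u(0))$.

(3) We have $z(0)=0$, $z(\infty)=\sqrt\omega<\sqrt{\omega^*}$, and, by \eqref{eq:basic},
\[
z'=\Big(1-\frac{s(u)}{\omega^*}\Big)z^2+s(u)-\omega-\frac{d-1}rz .
\]
At a point where $z=\sqrt{\omega^*}$ this reduces to $z'=\omega^*-\omega-(d-1)\sqrt{\omega^*}/r$, which is strictly increasing in $r$. A component $(r_-,r_+)$ of $\{z>\sqrt{\omega^*}\}$ would have $z'(r_-)\ge0\ge z'(r_+)$, so there is none.
\end{proof}

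\begin{lem}\label{lem:theta}
For every profile $u$, the function $\theta=-ru'/u$ satisfies $\theta'>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Equation \eqref{ODE} gives
\begin{equation}\label{eq:theta}
r\theta'=\theta^2-(d-2)\theta+r^2g(u).
\end{equation}
Set
\[
Q=r^{d-1}u^2\theta'=r^du'^2+(d-2)r^{d-1}uu'+r^duf(u),\qquad P=Q-\tfrac2d\,r^duf(u),
\]
and define $R>0$ by $u(R)=t_0$. Differentiating with \eqref{ODE}, we find
\[
Q'=r^{d-1}u^2\big(2g(u)-\theta ug'(u)\big),\qquad P'=\tfrac1d\,r^d|u'|f(u)\big(4-(d-2)K(u)\big)\quad(r<R).
\]
On $[R,\infty)$ we have $Q'<0$ by Proposition \ref{prop:f}, and $Q(\infty)=0$, so $Q>0$. On $(0,R)$ the function $K(u(r))$ increases, so $P'$ can only change sign from positive to negative. Since $P(0)=0$ and $P(R)=Q(R)>0$, it follows that $Q>P\ge0$ on $(0,R)$.
\end{proof}

\subsection{The positive solution of the semi-linear problem}\label{sec:semi}

By Lemma \ref{lem:sol}, \eqref{SLS} has no solution for $\omega\ge\omega^*$. From now on $0<\omega<\omega^*$.

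\begin{prop}[Existence]\label{prop:exist}
There is a profile.
\end{prop}

\begin{proof}
Extend $f$ by $0$ beyond $t^*$. Since $f$ is Lipschitz, \eqref{ODE} has a unique global solution $u_a$ with $u_a(0)=a$, and $u_a$ depends continuously on $a$ in $C^1_{\rm loc}([0,\infty))$. Let $H_a$ be its energy and let $t_0<a<t^*$. Then $H_a\le F(a)<F(t^*)$, so $u_a<t^*$. Furthermore,
\begin{equation}\label{eq:mono}
\text{if $u_a>0$ and $H_a\ge0$ on $[0,r_0]$, then $u_a'<0$ on $(0,r_0]$.}
\end{equation}
Indeed, $u_a''(0)<0$. At a first positive zero of $u_a'$ we would have $F(u_a)\ge0$, hence $u_a>t_0$ and $u_a''<0$, which is impossible.

Let $\mathcal S$ be the set of $a\in(t_0,t^*)$ for which there is $r\ge0$ with $u_a>0$ on $[0,r]$ and $H_a(r)<0$. It is open, and it is non-empty since $F(t_0)<0$. Let $a\in\mathcal S$. Then $u_a>0$ everywhere, because $H_a\ge0$ at a zero of $u_a$. Hence $u_a'^2\le2F(t^*)-2F(u_a)\le\omega^*<1$. If $\ell>0$ and $H_a(\ell)>0$, let $r_0>\ell$ be the first zero of $H_a$. By \eqref{eq:H} and \eqref{eq:mono},
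\[
H_a(\ell)=(d-1)\int_\ell^{r_0}\frac{u_a'^2}r\xd r\le\frac{d-1}\ell\int_\ell^{r_0}|u_a'|\xd r\le\frac{(d-1)t^*}\ell .
\]
But $H_a(\ell)\to F(t^*)>0$ as $a\to t^*$, since $u_{t^*}$ is constant. Choosing $\ell$ large shows that $\bar a=\sup\mathcal S<t^*$, and thus $\bar a\notin\mathcal S$.

The solution $u=u_{\bar a}$ is non-negative by continuity, hence positive by uniqueness for the Cauchy problem. Since $\bar a\notin\mathcal S$, its energy is non-negative, and $u'<0$ by \eqref{eq:mono}. Let $u_\infty\in[0,t^*)$ be its limit. As $u'\to0$ along a sequence, $F(u_\infty)\ge0$. As $u'(r)/r\to-f(u_\infty)/d$ by \eqref{ODE}, also $f(u_\infty)=0$. Therefore $u_\infty=0$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
There is only one profile.
\end{prop}

\begin{proof}
Let $u$ be a profile and $a=u(0)$. By Lemmas \ref{lem:sol} and \ref{lem:theta}, we can take $\theta\in(0,\infty)$ as the independent variable, and $r(\theta)\sim\theta/\sqrt\omega$ as $\theta\to\infty$. Put
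\[
U=u(r(\theta)),\qquad Y=r^2g(U),\qquad D=\theta^2-(d-2)\theta+Y>0 .
\]
With a dot for $\mathrm d/\mathrm d\theta$, equation \eqref{eq:theta} becomes
\begin{equation}\label{eq:sys}
\frac{\dot r}r=\frac1D,\qquad\frac{\dot U}U=-\frac\theta D,\qquad\text{and}\qquad\frac{\dot Y}Y=\frac{2-\theta K(U)}D\quad\text{where }U>t_0 .
\end{equation}
Near $r=0$ we have $u'\sim-f(a)r/d$ and $\theta\sim g(a)r^2/d$. Inserting this in the identity
\[
r^{d-2}u\,(Y-d\,\theta)=r^df(u)+d\,r^{d-1}u'=\int_0^r\sigma^df'(u(\sigma))u'(\sigma)\xd\sigma
\]
yields
\begin{equation}\label{eq:start}
Y=d\,\theta-\frac d{d+2}\big(K(a)+1\big)\theta^2+o(\theta^2)\qquad(\theta\to0).
\end{equation}

Suppose now that $u_1\ne u_2$ are profiles, say with $u_1(0)>u_2(0)$. The functions $\tau=\log(r_1/r_2)$ and $\delta=\log(U_1/U_2)$ of $\theta$ satisfy
\begin{equation}\label{eq:diff}
\dot\tau=\frac{Y_2-Y_1}{D_1D_2},\qquad\dot\delta=-\theta\dot\tau,\qquad\delta(0)>0,\qquad\tau(\infty)=0 .
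\end{equation}
They never vanish together, for $u_1$ and $u_2$ would then have the same Cauchy data at some radius. Define $\theta_0$ by $U_1(\theta_0)=t_0$.

\smallskip\noindent\textbf{Step 1:} $Y_1>Y_2$ on $(0,\theta_0]$.
This holds for small $\theta$ by \eqref{eq:start}, because $K$ is strictly decreasing. Suppose that there is a first point of $(0,\theta_0]$ where $Y_1=Y_2$. Up to that point $\delta$ increases, so $U_1>U_2$ there. Since $U_1\ge t_0$ and $g(U_1)$, $g(U_2)$ have the same sign, in fact $U_1>U_2>t_0$. As $D_1=D_2$, \eqref{eq:sys} gives
\[
\dot Y_1-\dot Y_2=\frac{\theta Y_1}{D_1}\big(K(U_2)-K(U_1)\big)>0,
\]
which cannot happen at a first zero of $Y_1-Y_2$. Consequently, on $(0,\theta_0]$, $\delta$ is positive and $\tau$ decreases.

\smallskip\noindent\textbf{Step 2:} $u_1>u_2$ everywhere.
For $\theta\ge\theta_0$ we have $U_1\le t_0$ and $U_2<t_0$, so $\dot\tau$ has the sign of $r_1^2|g(U_1)|-r_2^2|g(U_2)|$. Since $|g|$ is strictly decreasing on $(0,t_0]$,
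\[
\tau\le0\le\delta\ \Longrightarrow\ \dot\tau<0<\dot\delta,\qquad\qquad\tau\ge0\ge\delta\ \Longrightarrow\ \dot\tau>0>\dot\delta .
\]
If $(\tau,\delta)$ were in one of these two quadrants at some $\theta\ge\theta_0$, it would stay there with $|\tau|$ strictly increasing, contrary to $\tau(\infty)=0$. Hence $\tau\delta>0$ on $[\theta_0,\infty)$. Together with Step 1, this shows that $\tau$ and $\delta$ are positive on $(0,\infty)$. Therefore $u_1(r_2)>u_1(r_1)>u_2(r_2)$ for every $\theta$.

\smallskip\noindent\textbf{Step 3:} conclusion.
Let $W=r^{d-1}\big(h(u_1)u_2'-h(u_2)u_1'\big)$, as a function of $r$. From \eqref{eq:basic} and \eqref{ODE},
\[
W'=r^{d-1}h(u_1)h(u_2)\big(s(u_1)-s(u_2)\big)\Big(1-\frac{z_1z_2}{\omega^*}\Big).
\]
By Step 2 and Lemma \ref{lem:sol}(\ref{i:grad}), $W'\ge0$, and $W'>0$ for small $r>0$. This contradicts $W(0)=W(\infty)=0$.
\end{proof}

\begin{rmrk}
The same argument proves Kwong's uniqueness theorem \cite{Kw} for $f(t)=t^p-t$. In that case Proposition \ref{prop:f} is immediate, and Step 3 uses the ordinary Wronskian of $u_1$ and $u_2$.
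\end{rmrk}

For the linearized operators we need a standard consequence of Picone's identity.

\begin{lem}\label{lem:picone}
Let $\Omega\subset\R^d$ be open and connected, and let $T=-\nabla\cdot\mu\nabla+V$, with $\mu,V$ bounded and $\mu$ smooth and positive. Suppose that $v\in C^2(\Omega)$ satisfies $v>0$ and $Tv\ge0$. Then every $w\in H^1_0(\Omega)$ with $Tw=0$ is a multiple of $v$. In particular, $w=0$ if $Tv\not\equiv0$.
\end{lem}

\begin{proof}
For $\eta\in C_c^\infty(\Omega)$, an integration by parts gives
\[
\int\big(\mu|\nabla\eta|^2+V\eta^2\big)=\int\mu v^2\Big|\nabla\frac\eta v\Big|^2+\int\frac{Tv}v\eta^2 .
\]
As $\eta\to w$ in $H^1$, the left side tends to $0$. By Fatou's lemma, $\nabla(w/v)=0$.
\end{proof}

\begin{prop}[Non-degeneracy]\label{prop:nondeg}
Let $u$ be the profile and $A=-\Delta-f'(u)$. The kernel of $A$ in $L^2(\R^d)$ is $\operatorname{span}\{\partial_{x_1}u,\dots,\partial_{x_d}u\}$.
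\end{prop}

\begin{proof}
The kernel contains the $\partial_{x_j}u$ and consists of smooth $H^2$ functions. Suppose that it contains a real function $w\ne0$ orthogonal to all the $\partial_{x_j}u$.

We first use a familiar reflection argument. Let $e$ be a unit vector, and let $w_e$ be the odd part of $w$ under the reflection in $e^\perp$. Lemma \ref{lem:picone} on $\{x\cdot e>0\}$, with $v=-\partial_eu$, shows that $w_e$ is a multiple of $\partial_eu$. Since $\langle w_e,\partial_eu\rangle=\langle w,\partial_eu\rangle=0$, we get $w_e=0$ for every $e$, so $w$ is radial. By uniqueness for the Cauchy problem, $w(0)\ne0$ and $w$ does not vanish on an interval. However, $w(r_0)=0$ for some $r_0>0$. Otherwise Lemma \ref{lem:picone} on $\R^d$, with $v=|w|$, would make $\partial_{x_1}u$ a multiple of $w$.

Let $u(R)=t_0$. The function $\theta K(u)$ vanishes at $r=0$ and tends to $+\infty$ as $r\uparrow R$, so it equals $2$ at some $\rho\in(0,R)$. Put $\lambda=\theta(\rho)$ and $v=ru'+\lambda u$. Since $A(ru')=2f(u)$,
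\[
v=(\lambda-\theta)u,\qquad Av=u\big(2g(u)-\lambda ug'(u)\big),
\]
and $Av=f(u)(2-\lambda K(u))$ for $r<R$. By Lemma \ref{lem:theta} and Proposition \ref{prop:f}, both $v$ and $Av$ are positive for $r<\rho$ and negative for $r>\rho$. If $r_0\le\rho$, apply Lemma \ref{lem:picone} with $v$ on $\{|x|<r_0\}$. If $r_0>\rho$, apply it with $-v$ on $\{|x|>r_0\}$. In both cases $w$ vanishes on an interval, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Lemmas \ref{lem:weak} and \ref{lem:sol} give non-existence for $\omega\ge\omega^*$. For $0<\omega<\omega^*$, let $u_\omega$ be the profile provided by Propositions \ref{prop:exist} and \ref{prop:unique}, and let $\varphi_\omega=\Lambda(u_\omega)$. This function is radial, takes values in $(0,1)$ and decreases to $0$. It is in $H^1$ by Lemma \ref{lem:sol}(\ref{i:decay}), and it solves \eqref{QLS} by \eqref{eq:conj}. By Lemmas \ref{lem:weak} and \ref{lem:sol}, every non-zero solution is one of its translates. The two remaining assertions are the subject of the next propositions.

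The linearized operator at $\varphi=\varphi_\omega$ splits as $\mathcal L(\eta_1+i\eta_2)=L_+\eta_1+iL_-\eta_2$. Write $u=u_\omega$. Differentiating \eqref{eq:conj} at $u$, and \eqref{QLS} in an imaginary direction, we obtain
\[
L_+=\frac1{\Lambda'(u)}\,A\,\frac1{\Lambda'(u)},\qquad L_-=-\nabla\cdot\frac{\nabla}{1-\varphi^{2\alpha}}+(\alpha z^2-1)\varphi^{2\alpha}+\omega .
\]
Here $\Lambda'(u)=\sqrt{1-\varphi^{2\alpha}}$ lies between two positive constants, and $z$ and $\nabla\Lambda'(u)$ are bounded by Lemma \ref{lem:sol}(\ref{i:grad}). Thus $L_\pm$ are self-adjoint in $L^2(\R^d)$ with form domain $H^1(\R^d)$.

\begin{prop}[Non-degeneracy of $\varphi_\omega$]
We have $\ker L_+=\operatorname{span}\{\partial_{x_1}\varphi,\dots,\partial_{x_d}\varphi\}$ and $\ker L_-=\operatorname{span}\{\varphi\}$.
\end{prop}

\begin{proof}
The first identity follows from Proposition \ref{prop:nondeg}, because $\partial_{x_j}\varphi=\Lambda'(u)\partial_{x_j}u$. The second follows from Lemma \ref{lem:picone}, because $L_-\varphi=0$ and $\varphi>0$.
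\end{proof}

\begin{prop}[Dependence on $\omega$]
The map $\omega\mapsto\varphi_\omega$ is $C^1$ from $(0,\omega^*)$ to $H^2_{\rm rad}(\R^d)$.
\end{prop}

\begin{proof}
Let $X=L^2(\R^d)\cap C_0(\R^d)$. If $G$ is $C^1$ on an open set $O\subset\R^n$ containing $0$, and $G(0)=0$, then $v\mapsto G(v)$ is $C^1$ from the open set of $O$-valued elements of $X^n$ to $X$. This follows from the uniform continuity of $\nabla G$ on compact sets.

Fix $\omega_0\in(0,\omega^*)$ and let $\mathcal R=(-\Delta+\omega_0)^{-1}$. Both $\mathcal R$ and $\nabla\mathcal R$ are convolutions with $L^1$ kernels, so they are bounded on $X$. Hence
\[
\Psi(\omega,v)=v-\mathcal R\big(f_\omega(v)+\omega_0v\big)
\]
is a $C^1$ map near $(\omega_0,u_{\omega_0})$ in $\R\times X_{\rm rad}$. At this point, $\Psi=0$ and $D_v\Psi=1-\mathcal RV$, where $V=f_{\omega_0}'(u_{\omega_0})+\omega_0\in C_0$. The operator $\mathcal RV$ is compact: approximate $V$ uniformly, and the kernel of $\mathcal R$ in $L^1$, by test functions, and apply Ascoli's theorem. By Proposition \ref{prop:nondeg} and the Fredholm alternative, $D_v\Psi$ is invertible on $X_{\rm rad}$.

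The implicit function theorem gives, for $\omega$ near $\omega_0$, a $C^1$ curve of functions $v_\omega\in X_{\rm rad}\setminus\{0\}$ with $v_\omega<t^*$ and $-\Delta v_\omega=f_\omega(v_\omega)$. Since $f_\omega(t)=-\omega t$ for $t<0$, testing against $\min\{v_\omega,0\}$ shows that $v_\omega\ge0$. So $v_\omega$ is a radial solution of \eqref{SLS}, that is, $v_\omega=u_\omega$. It follows that $\varphi_\omega=\Lambda(u_\omega)$ and $\nabla u_\omega=\nabla\mathcal R(f_\omega(u_\omega)+\omega_0u_\omega)$ are $C^1$ in $\omega$, with values in $X$ and $X^d$.

It remains to treat
\[
-\Delta\varphi_\omega=\varphi_\omega(1-|\varphi_\omega|^{2\alpha})(|\varphi_\omega|^{2\alpha}-\omega)+\alpha\varphi_\omega^{2\alpha-1}|\nabla u_\omega|^2 .
\]
The first term is $C^1$ with values in $X$. For the second, choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Set $\Gamma(p,q)=\chi(|q|/p)\,p^{2\alpha-1}|q|^2$ for $p>0$, and $\Gamma(p,q)=0$ for $p\le0$. This function is smooth on $\R^{1+d}\setminus\{0\}$ and positively homogeneous of degree $2\alpha+1>1$, so it is $C^1$ on $\R^{1+d}$. By Lemma \ref{lem:sol}(\ref{i:grad}), $|\nabla u_\omega|\le\varphi_\omega$, so the second term equals $\alpha\Gamma(\varphi_\omega,\nabla u_\omega)$ and is also $C^1$ with values in $X$. Therefore $\omega\mapsto(1-\Delta)\varphi_\omega$ is $C^1$ in $L^2(\R^d)$, which proves the proposition and Theorem \ref{main}.
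\end{proof}

\section*{Tool disclosure}
This paper was written by a large language model. No step relies on a numerical computation.

\begin{thebibliography}{99}

\bibitem{BLR} M. Bahhi, J. Lampart and S. Rota Nodari, \emph{A quasi-linear Schrödinger equation for nucleons: existence, uniqueness and asymptotic behavior}, arXiv:2609.31139 (2026).

\bibitem{BGK} H. Berestycki, T. Gallouët and O. Kavian, \emph{Équations de champs scalaires euclidiens non linéaires dans le plan}, C. R. Acad. Sci. Paris Sér. I Math. 297 (1983), 307--310.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BLP} H. Berestycki, P.-L. Lions and L. A. Peletier, \emph{An ODE approach to the existence of positive solutions for semilinear problems in $\R^N$}, Indiana Univ. Math. J. 30 (1981), 141--157.

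\bibitem{CJ} C. B. Clemons and C. K. R. T. Jones, \emph{A geometric proof of the Kwong--McLeod uniqueness result}, SIAM J. Math. Anal. 24 (1993), 436--443.

\bibitem{Co} S. Coleman, \emph{Fate of the false vacuum: semiclassical theory}, Phys. Rev. D 15 (1977), 2929--2936.

\bibitem{ER} M. J. Esteban and S. Rota Nodari, \emph{Symmetric ground states for a stationary relativistic mean-field model for nucleons in the non-relativistic limit}, Rev. Math. Phys. 24 (2012), 1250025.

\bibitem{FH} N. Fukaya and M. Hayashi, \emph{Instability theory of stationary solutions for nonlinear Schrödinger equations}, arXiv:2610.39830 (2026).

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

\bibitem{KR} C. Klein and S. Rota Nodari, \emph{On a nonlinear Schrödinger equation for nucleons in one space dimension}, ESAIM Math. Model. Numer. Anal. 55 (2021), 409--427.

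\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{KZ} M. K. Kwong and L. Zhang, \emph{Uniqueness of the positive solution of $\Delta u+f(u)=0$ in an annulus}, Differential Integral Equations 4 (1991), 583--599.

\bibitem{LR15} M. Lewin and S. Rota Nodari, \emph{Uniqueness and non-degeneracy for a nuclear nonlinear Schrödinger equation}, NoDEA Nonlinear Differential Equations Appl. 22 (2015), 673--698.

\bibitem{LR20} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), article 197.

\bibitem{LN} Y. Li and W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.

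\bibitem{Mc} K. McLeod, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$. II}, Trans. Amer. Math. Soc. 339 (1993), 495--505.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{OS} T. Ouyang and J. Shi, \emph{Exact multiplicity of positive solutions for a class of semilinear problem, II}, J. Differential Equations 158 (1999), 94--151.

\bibitem{PS} L. A. Peletier and J. Serrin, \emph{Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. 81 (1983), 181--197.

\bibitem{ST} J. Serrin and M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. 49 (2000), 897--923.

\bibitem{SW} N. Shioji and K. Watanabe, \emph{A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations 255 (2013), 4448--4475.

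\bibitem{Ta} M. Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$}, Invent. Math. (2026); arXiv:2409.06915.

\end{thebibliography}

\end{document}
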